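\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Generic identifiability from averaged diffraction patterns}
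\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_1,\dots,f_r$ be real or complex functions on $\ZZ^d$, $d\ge2$, with given convex supports. We study their recovery from the sum of their Fourier intensities, averaged over a finite group. Elser and Millane introduced a necessary condition for uniqueness, in terms of the ratio $\Omega$ between data and unknowns. Let $m$ be the number of superposed copies, twin images included. We prove that for $m\le 2^d$ the condition $\Omega>1$ is sufficient: on every fine enough grid, generic objects are determined up to trivial ambiguities. This covers two objects or orientations in the plane and up to four in space. Moreover, for real objects in dimension $d\ge3$, we show that the condition is not sufficient for any $m>2^d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $R=\CC[x_1^{\pm1},\dots,x_d^{\pm1}]$, with $d\ge 2$. We identify a finitely supported function on $\ZZ^d$, called an \emph{object}, with the Laurent polynomial $z=\sum z_ax^a$. Its \emph{twin image} is $z^*=\sum\overline{z_a}x^{-a}$, and the restriction of $zz^*$ to the compact torus is its Fourier intensity. For $S\subset\RR^d$ we denote by $V(S)$ the span of the monomials $x^a$ with $a\in S\cap\ZZ^d$. A finite group $G\subset \mathrm{GL}_d(\ZZ)$ acts on $R$ by $\gamma x^a=x^{\gamma a}$.

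\begin{Definition}
The \emph{averaged diffraction pattern} of $f=(f_1,\dots,f_r)$ is
$$\cI(f)=\sum_{i=1}^r\sum_{\gamma\in G}\gamma(f_if_i^*).$$
\end{Definition}

Such patterns are what one measures from molecules aligned by a laser \cite{EM}, from crystals with translational disorder \cite{Ch}, and in two-frame X-ray imaging \cite{He}. The problem is to decide when $\cI(f)$ determines $f$.

We fix nonempty bounded open convex sets $P_1,\dots,P_r\subset\RR^d$, the shapes of the objects. Translating an object does not change $\cI(f)$, so we place their centroids at the origin. At resolution $L\in\mathbb N$ we require
$$f_i\in V(S_i),\qquad S_i=(L\overline{P_i}+t_i)\cap\ZZ^d,\qquad t_i\in[0,1]^d .$$
We treat real and complex objects together. The intensity of a real object is even, so in the real case we assume $-1\in G$.

\begin{Definition}
The \emph{copies} of $f$ are the polynomials $\gamma f_i$ in the real case, and the polynomials $\gamma f_i$, $\gamma f_i^*$ in the complex case. We denote them by $F_j$, $j\in J$, and their shapes and supports by $P_j$ and $S_j$. Their number $m=|J|$ is $r|G|$ in the real case and $2r|G|$ in the complex case. Writing $|\cdot|$ also for the volume, the \emph{constraint ratio} is
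$$\Omega=\frac{\big|\bigcup_{j\in J}(P_j-P_j)\big|}{\sum_{j\in J}|P_j|}.$$
\end{Definition}

The number $\Omega$ is the limit, for $L\to\infty$, of the number of real data divided by the number of real unknowns. The group $G$ acts freely on $J$, with $F_{\gamma j}=\gamma F_j$, and passing to the twin image gives an involution $j\mapsto j^*$ without fixed points. Without symmetry averaging we have $m=2r$ in both cases.

We always assume that equal shapes are sampled in the same way: if $P_j=P_k$, then $S_k=S_j+e_{kj}$ for some $e_{kj}\in\ZZ^d$. This is automatic when all $t_i=0$. Copies of the same shape can be mixed by a unitary matrix without changing the pattern, and the notion of uniqueness has to allow for this.

\begin{Definition}\label{def:ident}
The tuple $f$ is \emph{identifiable} if, for every $g\in\prod V(S_i)$ (real, in the real case) with $\cI(g)=\cI(f)$, the copies $H_k$ of $g$ satisfy
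\begin{equation}\label{eq:trivial}
H_k=\sum_{j:\,P_j=P_k}u_{kj}\,x^{e_{kj}}F_j ,
\end{equation}
where $(u_{kj})$ is a constant unitary matrix, with $u_{k^*j^*}=\overline{u_{kj}}$ and with $u_{kj}=0$ for $P_j\ne P_k$. We speak of \emph{generic identifiability} if all $f$ outside a proper real algebraic subset are identifiable.
\end{Definition}

For one object and no averaging, that is for $m=2$, generic identifiability is a classical result of Bruck and Sodin \cite{BS} and Hayes \cite{Ha}. Its proof factors $ff^*$ into irreducibles, so it does not apply to a sum of intensities. Elser and Millane \cite{EM} derived the necessary condition for symmetry averaging, by which uniqueness is impossible if $\Omega<1$. Millane and Chen \cite{MC} extended the ratio to several objects. They argued, with the support of simulations, that a favorable ratio gives uniqueness when the supports are different enough. The ratio is now used as a working criterion for uniqueness, see for instance \cite{He}. To our knowledge, its sufficiency has not been proved for any $m>2$.

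We now describe our results. In Section \ref{sec:ident} we prove the following.

\begin{Theorem}\label{thm:main}
Assume $m\le 2^d$ and $\Omega>1$. There exists $L_0$, depending only on $G$ and on the shapes, such that generic identifiability holds for all $L\ge L_0$.
\end{Theorem}

By the Brunn--Minkowski inequality \cite[\S7.1]{Sch}, $|P_j-P_j|\ge2^d|P_j|$, with equality exactly when $P_j=-P_j$. Hence for $m\le2^d$ the hypothesis $\Omega>1$ excludes a single situation: $m=2^d$ and all $P_j$ equal to one centrally symmetric set. This exclusion is needed, see Remark \ref{rem:cubes}. For $d=3$ the theorem applies to four objects, and also to one real object averaged over the three half-turns about the axes and the identity, which is the case arising from laser alignment.

\begin{Corollary}\label{cor:distinct}
Assume $m\le2^d$ and $P_j\ne P_k$ for $k\notin\{j,j^*\}$. For $L\ge L_0$ and generic $f$, the pattern $\cI(f)$ determines each $f_i$ up to a constant of modulus one and, if $P_i=-P_i$, up to passing to a translate of its twin image.
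\end{Corollary}

In Section \ref{sec:sharp} we show that the bound $2^d$ is optimal.

\begin{Theorem}\label{thm:sharp}
Consider real objects, with $d\ge3$. For all $G$ and $r$ with $m>2^d$ there exist ellipsoids $P_1,\dots,P_r$ with $\Omega>1$ and a constant $c>0$ such that, for large $L$, a generic $f$ lies in a manifold of dimension at least $cL^d$ on which $\cI$ is constant.
\end{Theorem}

Thus, for real objects and $d\ge3$, the criterion $\Omega>1$ is valid for all convex shapes if and only if $m\le 2^d$. We do not obtain an explicit value of $L_0$, and we do not determine which particular shapes are identifiable when $m>2^d$.

The proof of Theorem \ref{thm:main} uses tangential contact loci, as in \cite{CC,COV}. For sums of squares of forms, Ottaviani and Teixeira Turatti \cite[\S3]{OT} showed that the contact locus is linear, and that uniqueness up to the orthogonal group follows once this locus is the span of the summands and their products are independent. We use the same two steps. In our case the contact locus is controlled by an estimate on the syzygies of the copies, proved in Sections \ref{sec:volumes} and \ref{sec:first}. The estimate combines degenerations along hyperplanes, of the kind used in \cite{Du,Dr}, with cuts in equal proportions, as in the proof of the Brunn--Minkowski inequality by Hadwiger and Ohmann \cite{HO}.

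\section{Syzygies and volumes}\label{sec:volumes}

A \emph{configuration} is a family $\cC=(A_j,B_j)_{j\in J}$ of $m$ pairs of bounded open convex subsets of $\RR^d$, possibly empty. A \emph{box} is an open parallelepiped.

\begin{Definition}
Let $F_j\in V(LB_j)$ be general and independent of each other, and let $Z_L$ be the kernel of
\begin{equation}\label{eq:mult}
\bigoplus_jV(LA_j)\to R,\qquad (w_j)\mapsto\sum_jF_jw_j .
\end{equation}
The \emph{defect} of $\cC$ is $\df(\cC)=\limsup_{L\to\infty}L^{-d}\dim Z_L$.
\end{Definition}

By semicontinuity, any special choice of the $F_j$ bounds the defect from above. In particular, shrinking $B_j$ cannot lower it. Shrinking $A_j$ lowers it at most by the volume removed. Choosing monomials, we get
\begin{equation}\label{eq:monomial}
\df(\cC)\le\sum_j|A_j|-\Big|\bigcup_j(A_j+p_j)\Big|\qquad\text{for any points }p_j\in\overline{B_j}.
\end{equation}

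Let $\ell\neq0$ be a linear form and $\theta\in\RR$. A \emph{cut} of $\cC$ along $\ell=\theta$ is a choice of numbers with $\alpha_j+\beta_j=\theta$ for all $j$. It gives a lower configuration $\cC^-$, with pairs
$$A_j^-=A_j\cap\{\ell<\alpha_j\},\qquad B_j^-=B_j\cap\{\ell<\beta_j\},$$
and an upper configuration $\cC^+$, defined by the opposite strict inequalities.

\begin{Lemma}\label{lem:cut}
For every cut, $\df(\cC)\le\df(\cC^-)+\df(\cC^+)$.
\end{Lemma}
\begin{proof}
The matrix of \eqref{eq:mult} has columns $(j,a)$ and rows $y\in\ZZ^d$. Delete the $O(L^{d-1})$ columns with $\ell(a)=L\alpha_j$. For $t>0$, give $x^b$ the coefficient $t^{|\ell(b)-L\beta_j|}z_{j,b}$ in $F_j$, where $z_{j,b}=0$ if $\ell(b)=L\beta_j$ and $z_{j,b}$ is general otherwise. Multiply the column $(j,a)$ by $t^{|\ell(a)-L\alpha_j|}$ and the row $y$ by $t^{-|\ell(y)-L\theta|}$. The entry in row $a+b$ becomes $z_{j,b}$ times $t$ to the power
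$$|\ell(a)-L\alpha_j|+|\ell(b)-L\beta_j|-|\ell(a+b)-L\theta| .$$
This is zero if $a$ and $b$ are both in the lower parts or both in the upper parts, and positive otherwise. For $t\to0$ we obtain a block diagonal matrix whose blocks are those of $\cC^-$ and $\cC^+$. We conclude by semicontinuity.
\end{proof}

We call $\cC$ \emph{balanced} if $|A_j|=|B_j|$ for all $j$, and then we say that $j$ is \emph{present} if this volume is positive. Given $\ell=\theta$, the function
\begin{equation}\label{eq:balance}
\alpha\mapsto|A_j\cap\{\ell<\alpha\}|-|B_j\cap\{\ell<\theta-\alpha\}|
\end{equation}
is continuous and nondecreasing, and goes from $-|B_j|$ to $|A_j|$. So there is a cut with $\cC^\pm$ balanced, and its pieces are unique. The index $j$ is present on both sides exactly when the hyperplane meets $A_j+B_j$.

Finitely many successive balanced cuts give a \emph{subdivision} of $\cC$ into configurations, which we call \emph{cells}. The \emph{region} of a cell is the intersection of the open halfspaces $\ell<\theta$ or $\ell>\theta$ that lead to it. It contains the sum of each pair of the cell, and the regions in a subdivision are disjoint.

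A pair $(A,B)$ is \emph{matched} if $B$ is a translate of $A$. We need three observations.

\begin{enumerate}
\item[(a)] If $B=A+t$, the balanced cut has $\beta=\alpha+\ell(t)$. So both pieces are matched, and their sums are the intersections of $A+B$ with the two halfspaces.
\item[(b)] Subdivide along a grid of mesh $h$, in any linear coordinates. Each piece of $A_j$ has diameter $O(h)$ and is the intersection of $A_j$ with a product of intervals. So it is a box, unless it lies within $O(h)$ of the boundary of $A_j$. The same holds for $B_j$. Hence, apart from a total volume $O(h)$, all the pieces are pairs of boxes with parallel edges.
\item[(c)] Let $A,B$ be boxes with parallel edges, with $|A|=|B|$ and $|A+B|\le K|A|$. In coordinates in which $A+B=(0,1)^d$, all their edges have length at least $1/K$. For $1/K\le\theta\le2/K$, the balanced cut along $x_1+\dots+x_d=\theta$ separates a matched pair of simplices of volume at least $(2K)^{-d}|A|/d!$.
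\end{enumerate}

\begin{Proposition}\label{prop:volume}
If $m\le2^d$, then $\df(\cC)\le\sum_j\max\{|A_j|-|B_j|,0\}$.
\end{Proposition}
\begin{proof}
After shrinking the larger set of each pair, it is enough to show that a balanced configuration has defect zero.

Fix $j$, and let $\mu$ be the infimum, over all subdivisions, of the total volume of the pieces of $A_j$ that belong to unmatched pairs. Suppose $\mu>0$. Take a subdivision close to the infimum and refine it by a fine grid. By (a) it is still close to the infimum, and by (b) the unmatched pairs of boxes carry volume at least $3\mu/4$. Their sums are disjoint subsets of $A_j+B_j$. So, with $K=4|A_j+B_j|/\mu$, those with $|A+B|>K|A|$ carry volume at most $\mu/4$. Applying (c) to the others lowers the unmatched volume by at least $(2K)^{-d}\mu/(2\,d!)$. This contradiction shows that $\mu=0$.

Treating the indices in turn, we find a subdivision in which all pairs are matched, apart from an arbitrarily small total volume. Refine it by a fine cubical grid. By (a), after discarding a further small volume, each cell consists of at most $2^d$ pairs of translates of $Q/2$ with sum $Q$, where $Q$ is a cube of the grid. Choosing vertices as the points $p_j$ in \eqref{eq:monomial}, we place the first members of these pairs in distinct corners of $Q$. So each such cell has defect zero, and Lemma \ref{lem:cut} concludes the proof.
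\end{proof}

\section{Syzygies after a small enlargement}\label{sec:first}

In this section $\cC$ is balanced and $m\le 2^d$. A \emph{perturbation} of $\cC$ is a family of configurations $\cC^\eta=(A_j^\eta,B_j^\eta)$, for $\eta\to0^+$, whose sets are at Hausdorff distance $O(\eta)$ from those of $\cC$. Empty sets stay empty. The \emph{excess} of $j$ is $|A_j^\eta|-|B_j^\eta|$, which is $O(\eta)$. Proposition \ref{prop:volume} gives $\df(\cC^\eta)=O(\eta)$. We need the following improvement, which is the only place where the constraint ratio enters the proof of Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:first}
Assume that all indices are present and that $|\bigcup_j(A_j+B_j)|>\sum_j|A_j|$. Then $\df(\cC^\eta)=o(\eta)$ for every perturbation.
\end{Theorem}

Throughout this section, cells are formed only by cuts whose hyperplane does not support the sum of any present pair. This excludes finitely many values of $\theta$ at each step, so (b) and (c) remain available.

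\begin{Definition}
Let $\xi\in\RR^J$ vanish at the indices that are not present. We say that $\cC$ \emph{absorbs} $\xi$ if $\df(\cC^\eta)=o(\eta)$ for every perturbation in which each $j$ has excess at most $\eta\xi_j+o(\eta)$.
\end{Definition}

By Proposition \ref{prop:volume}, every balanced configuration absorbs $0$. If it absorbs $\xi$, it absorbs all smaller vectors. We denote by $\epsilon_j$ the standard basis of $\RR^J$.

\begin{Lemma}\label{lem:add}
If the cells of a subdivision absorb $\xi^1,\dots,\xi^n$ respectively, then $\cC$ absorbs $\xi^1+\dots+\xi^n$.
\end{Lemma}
\begin{proof}
It is enough to consider one cut, with $\cC^\pm$ absorbing $\xi^\pm$. Let $\cC^\eta$ have excess at most $\eta(\xi^-+\xi^+)+o(\eta)$. We cut it along the same hyperplane.

If $j$ is present on one side only, then $A_j^\eta+B_j^\eta$ lies on that side for small $\eta$, and we assign the whole pair to it. Otherwise, the function \eqref{eq:balance} of the perturbed pair is $O(\eta)$ at $\alpha_j$. Near $\alpha_j$ its derivative, a sum of areas of interior sections, is bounded below by a positive constant. So it takes the value $\eta\xi_j^-$ at a point $\alpha_j+O(\eta)$, and we cut there. We obtain perturbations of $\cC^\pm$ with excess at most $\eta\xi^\pm+o(\eta)$, and Lemma \ref{lem:cut} applies.
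\end{proof}

We call a cell \emph{cubic} if some index is present and all present pairs are matched and have the same box as their sum.

\begin{Lemma}\label{lem:cubic}
If $j$ is present in a cell, then it is present in a cubic subcell.
\end{Lemma}
\begin{proof}
Say that an index \emph{fills} a cell if its pair is matched and its sum is the whole region. By (b) and (c) there is a subcell in which $j$ is present and matched. Cutting out a box inside its sum, we get by (a) a cell which $j$ fills and whose region is a box. Again by (a), $j$ fills every further subcell with nonempty region. If another present index does not fill the cell, we repeat the construction for that index. The process ends after at most $m$ steps.
\end{proof}

\begin{Lemma}\label{lem:trade}
Let $I$ be the set of indices present in a cubic cell. The cell absorbs every $\xi\in\RR^I$ with $\sum\xi_j=0$. If $|I|<2^d$, it absorbs every $\xi\in\RR^I$.
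\end{Lemma}
\begin{proof}
Cuts parallel to a facet divide the cell into as many cubic cells as we wish. By Lemma \ref{lem:add} we may therefore assume that $\xi=M(\epsilon_i-\epsilon_k)$, or that $|I|<2^d$ and $\xi=M\epsilon_i$, where $M>0$.

Let $Y$ be the common sum, and use coordinates parallel to its edges. Let $\sigma$ be such that a slab of $Y/2$ of thickness $a$ in the direction $x_1$ has volume $\sigma a$. Given a perturbation with excess at most $\eta\xi+o(\eta)$, cut it along the hyperplane $x_1=\theta$ through the centre of $Y$. As in Lemma \ref{lem:add}, choose $\alpha_j,\beta_j$ so that the lower part is balanced. Put $h=2M\eta/\sigma$, and cut the upper part along $x_1=\theta+h$, at $\alpha_j+a_j$ and $\beta_j+b_j$, where
$$a_j=\frac h2+\frac{\eta\xi_j}{2\sigma},\qquad b_j=\frac h2-\frac{\eta\xi_j}{2\sigma}.$$
The middle part has excess $\eta\xi+o(\eta)$, so the top part has excess at most $o(\eta)$. By Proposition \ref{prop:volume}, only the middle part remains to be considered.

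Its sets are slabs of thickness $a_j$ and $b_j$, whose sections tend to translates of the section of $Y/2$. By the choice of $p_j$ in \eqref{eq:monomial} we can place the $j$-th slab, up to volume $o(\eta)$, in any corner of $Y\cap\{\theta<x_1<\theta+h\}$. These corners come in $2^{d-1}$ couples adjacent in the direction $x_1$. Assign distinct corners to the indices. In the first case give one couple to $i$ and $k$, and note that $a_i+a_k=h$. In the second case give one couple to $i$ alone, and note that $a_i<h$. All other indices have $a_j=h/2$. The overlaps have volume $o(\eta)$, as required.
\end{proof}

The next lemma deals with the case in which no cut separates one index from another. This happens, for example, for two planar objects with the same triangular shape.

\begin{Lemma}\label{lem:wall}
Under the hypotheses of Theorem \ref{thm:first}, assume that in every cell either all indices are present or none is. Then there exist an index $i$ and a subdivision with at least two nonempty cells, one of which absorbs $M\epsilon_i$ for all $M>0$.
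\end{Lemma}
\begin{proof}
In each cell all pairs have the same sum. Otherwise some linear form would have different suprema on two sums, and a cut between these values would contradict the assumption. If all pairs of $\cC$ were matched, the common sum would have volume $2^d|A_j|$ for each $j$. When $m=2^d$ this contradicts the hypothesis of Theorem \ref{thm:first}. When $m<2^d$ the present lemma follows at once from Lemmas \ref{lem:cubic} and \ref{lem:trade}. So we may assume that some pair $(A_i,B_i)$ is not matched.

\emph{Step 1. There is a cell in which the pair of $i$ consists of unmatched boxes.} For a linear form $\ell$, the parameters $\alpha(\theta),\beta(\theta)$ of the balanced cut of $(A_i,B_i)$ are quantiles of the same order of $\ell$ on $A_i$ and on $B_i$. They are $C^1$ functions of $\theta\in\ell(A_i+B_i)$. If $\alpha-\beta$ is constant, then by comparing means it equals $\ell(t)$, where $t$ is the difference of the centroids. Then $\sup_{A_i}\ell=\sup_{B_i}\ell+\ell(t)$. This cannot hold for all $\ell$, since the pair is not matched. So for some $\ell$ the function $\alpha-\beta$ is strictly monotone on an interval.

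Take a fine grid with first coordinate $\ell$, and make the cuts in this coordinate first. By (b), some cell lying over that interval contains a pair of boxes for $i$. Their first edges have different lengths.

\emph{Step 2. In this cell all pairs agree, up to translations and order.} A Minkowski summand of a box is a box with parallel edges, because its support function is linear on each orthant. So every pair of the cell consists of boxes. Let $a^j,b^j\in\RR^d$ be their vectors of edge lengths. The sum $a^j+b^j$ does not depend on $j$.

For any $\ell$, the balanced cut through the centre of the common sum passes through the centres of all the boxes. The vertex of the common sum with the largest coordinates is in the closure of the lower sum of $j$ exactly when $\ell(a^j)\le0$ and $\ell(b^j)\le0$. Since the lower sums coincide, the cone generated by $a^j$ and $b^j$ does not depend on $j$. The vectors $a=a^i$ and $b=b^i$ are distinct and have the same product of entries, so they are not proportional. It follows that $\{a^j,b^j\}=\{a,b\}$ for all $j$.

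\emph{Step 3. Removing a facet.} Order the coordinates so that $a_2/a_1>b_2/b_1$. For small $\lambda>0$, make the balanced cut with $\ell=x_1+\lambda x_2$ whose lower part has a fraction of the volume strictly between $\lambda b_2/(2b_1)$ and $\lambda a_2/(2a_1)$. These two numbers are the fractions at which the facet where $x_1$ is minimal disappears from the upper part of the respective box. Let $(A,B)$ be the pair of $i$ in the upper cell, and put $\nu=-x_1$. Then $\nu$ attains its maximum on $\overline A$ along a facet, and on $\overline B$ along a face of dimension $d-2$. Every other pair of the cell is $(A,B)$ or $(B,A)$, up to translations.

\emph{Step 4. This cell absorbs $M\epsilon_i$.} Take a perturbation with excess at most $\eta M\epsilon_i+o(\eta)$. In the direction $\nu$, a cap of depth $O(\eta)$ of a perturbed copy of $B$ has volume $o(\eta)$. Cut along $\nu=\sup_{A+B}\nu-M'\eta$, with $M'$ a large constant.

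For $j\ne i$, choose the cut so that it passes through the top of the perturbed copy of $A$. The other member of the pair loses a cap of depth $O(\eta)$. So both upper pieces have volume $o(\eta)$. For $i$, cut the perturbed $B$ at depth $\eta$. Then the perturbed $A$ is cut at depth at least $(M'-C)\eta$, with $C$ independent of $M'$. Since $A$ has a facet there, its upper piece has volume at least $M\eta$ if $M'$ is large enough.

The lower part now has excess at most $o(\eta)$, hence defect $o(\eta)$. In the upper part, after discarding volume $o(\eta)$, only the pair of $i$ is left. Its defect is zero, because multiplication by a nonzero polynomial is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
We show that $\cC$ absorbs all of $\RR^J$, using Lemmas \ref{lem:add} and \ref{lem:trade}.

Suppose first that some nonempty cell has fewer than $2^d$ indices present. By Lemma \ref{lem:cubic} there is a subdivision containing a cubic cell with this property. Refining only cells that are not cubic, we arrange that every index is present in some cubic cell. If all cubic cells have fewer than $2^d$ indices, we are done. Otherwise one cell absorbs the hyperplane $\sum\xi_j=0$ of $\RR^J$, another absorbs a coordinate axis, and we are done again.

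In the remaining case Lemma \ref{lem:wall} applies. One cell absorbs all $M\epsilon_i$, and a cubic subcell of another cell absorbs the hyperplane $\sum\xi_j=0$. So $\cC$ absorbs every $\xi$ with $\sum\xi_j>0$, hence every $\xi$.
\end{proof}

\section{Identifiability of averaged patterns}\label{sec:ident}

We now assume $m\le2^d$ and $\Omega>1$. The complexification of the space of objects is
$$\cV=\{(F_j)_{j\in J}\mid F_j\in V(S_j),\ F_{\gamma j}=\gamma F_j\}.$$
On it we consider the quadratic map and its differential
$$\Phi(F)=\sum_{j\in J}F_jF_{j^*},\qquad d\Phi_F(w)=2\sum_{j\in J}F_jw_{j^*}.$$
If $F$ is the tuple of copies of $f$, then $\Phi(F)$ is $\cI(f)$ in the real case and $2\cI(f)$ in the complex case.

We call $F\in\cV$ \emph{generic} if its coordinates are algebraically independent over $\QQ$. The tuples $f$ that are not identifiable form a semialgebraic set defined over $\QQ$. If this set is not contained in a proper algebraic subset, it has interior points, and so it contains an $f$ whose tuple of copies is generic. Hence, if Theorem \ref{thm:main} fails, there is a sequence $L\to\infty$, with supports $S_j$ and tuples of copies $F,H\in\cV$, such that
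\begin{equation}\label{eq:counter}
F\text{ is generic},\qquad\Phi(H)=\Phi(F),\qquad\text{and \eqref{eq:trivial} does not hold.}
\end{equation}

We fix such a sequence, and all statements below are for $L$ large in it. The letters $c,C$ denote positive constants independent of $L$. The \emph{degree} of $z\in R$ is the largest sup norm of its exponents. Note that $(L-C)P_j\cap\ZZ^d\subset S_j\subset(L+C)P_j$, and that the vectors $e_{kj}$ are bounded.

The copies $F_j$ are not independent of each other. We first show that this does not affect the estimate of the previous section.

\begin{Proposition}\label{prop:syz}
Let $\varepsilon>0$. For every small enough $\eta>0$, and $L$ large in terms of $\eta$, the solutions of $\sum_jF_jw_j=0$ with $w_j\in V(-(1+\eta)LP_j)$ form a space of dimension at most $\varepsilon\eta L^d$.
\end{Proposition}
\begin{proof}
Put $A_j=-(1+\eta)P_j$ and $B_j=(1-\eta)P_j$. These pairs form a perturbation $\cC^\eta$ of $(-P_j,P_j)_j$, so $\df(\cC^\eta)<\varepsilon\eta$ for small $\eta$ by Theorem \ref{thm:first}. Fix $n$, take independent general $F_j^0\in V(nB_j)$, and let $Z_n$ be the kernel of \eqref{eq:mult} for them.

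Choose $\omega\in(\CC^*)^d$ with trivial stabilizer in $G$, and $z\in R$ with $z(\omega)=1$ and $(\gamma z)(\omega)=0$ for $\gamma\ne1$. With $s=\lfloor L/n\rfloor$, define
$$\widetilde F_j=\sum_{\gamma\in G}\gamma\Big(z\cdot F^0_{\gamma^{-1}j}(x_1^s,\dots,x_d^s)\Big)=\sum_{b\in nB_j\cap\ZZ^d}c_{j,b}\,x^{sb}.$$
Here each $c_{j,b}$ is a linear combination of the $\gamma z$, so it has degree at most $C$, and $c_{j,b}(\omega)$ is the coefficient of $x^b$ in $F_j^0$. For large $L$ we have $\widetilde F\in\cV$.

The matrix $(c_{j,y-a})$, with rows $y$ and columns $(j,a)$, specializes at $\omega$ to the matrix of \eqref{eq:mult} for $F^0$. So all but $\dim Z_n$ of its columns form a set that is independent over $R$. Let $w_j=\sum_ax^{sa}w_{j,a}$, where $(j,a)$ runs over this set and $w_{j,a}\in V([C,s-C)^d)$. The products $c_{j,b}w_{j,a}$ are supported in $[0,s)^d$. Hence $\sum\widetilde F_jw_j=0$ implies $\sum_{j,a}c_{j,y-a}w_{j,a}=0$ for each $y$, and so $w=0$.

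The cubes $sa+[C,s-C)^d$ used here cover all lattice points of the sets $LA_j$, with at most $(n^{-d}\dim Z_n+O(1/n)+o(1))L^d$ exceptions. This number bounds the dimension of the syzygies of $\widetilde F$, and by semicontinuity that of $F$. It remains to take $n$ large.
\end{proof}

We write $\Tr z=\sum_{\gamma\in G}\gamma z$. The fraction field of $R$ is Galois over its subfield of invariants, with group $G$. We fix a basis $y_1,\dots,y_{|G|}\in R$ of this extension. The matrix $(\gamma y_i)$ is invertible, and the dual basis gives $y_i'\in R$ and $0\ne\Delta\in R$ with
\begin{equation}\label{eq:dual}
\Delta z=\sum_iy_i'\Tr(y_iz)\qquad\text{for all }z\in R.
\end{equation}
For a subset $J'\subset J$ stable under $G$ and $*$, we put $\Phi'(F)=\sum_{j\in J'}F_jF_{j^*}$. The next result describes the tangential contact locus. It allows an error $E$, which is needed for an induction on the volumes of the shapes.

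\begin{Proposition}\label{prop:contact}
Assume $\im d\Phi'_H\subset\im d\Phi'_F+E$, where $E\subset R$ is a subspace of dimension $o(L^d)$. Let $k\in J'$ be such that $|P_k|$ is maximal in $J'$. Then there are $v\ne0$ and $c_j$ in $R$, of degree $o(L)$, such that
\begin{equation}\label{eq:relation}
vH_k=\sum_{j\in J':\,P_j=P_k}c_jF_j .
\end{equation}
\end{Proposition}
\begin{proof}
For $z\in V(S_{k^*})=V(-S_k)$, the image of $d\Phi'_H$ contains $\Tr(zH_k)$. Apply this to $z=y_ih$ and use \eqref{eq:dual}. We obtain linear maps $w_j$ and $\kappa$, defined for $h\in V(-(L-C)P_k)$, such that
\begin{equation}\label{eq:lift}
\Delta H_kh=\sum_{j\in J'}F_jw_j(h)+\kappa(h),
\end{equation}
where $w_j(h)\in V(-(L+C)P_j)$ and $\kappa$ has rank $o(L^d)$. We shall find a polynomial on whose translates the maps $w_j$ commute with enough translations.

A point $t$ belongs to $\bigcap_{p\in P_k}(p-\overline{P_j})$ exactly when $P_k-t\subset\overline{P_j}$. For $j\in J'$, comparing volumes and centroids, this forces $P_j=P_k$ and $t=0$. Fix $\tau>0$. By compactness there are $0<\rho<\min\{\tau,1/3\}$ and $p_1,\dots,p_N\in(1-3\rho)P_k$ such that, for $j\in J'$, the set
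\begin{equation}\label{eq:inter}
\bigcap_{n=1}^N\big(p_n-(1+\rho)\overline{P_j}\big)
\end{equation}
is empty if $P_j\ne P_k$, and is contained in $[-\tau,\tau]^d$ otherwise.

For small $\eta$, choose lattice points $q_1,\dots,q_s\in(1-2\rho)LP_k$ that include a point at bounded distance from each $Lp_n$, and such that $q_i-q_{i+1}\in\frac12\eta LP_j$ for all $i$ and $j$. This can be done with $s\le C_\tau/\eta$, where $C_\tau$ does not depend on $\eta$. For $h\in V(-\rho LP_k)$ put
$$W_j^i(h)=x^{q_i}w_j(x^{-q_i}h)\in V\big(q_i-(L+C)P_j\big).$$

First impose $\kappa(x^{-q_i}h)=0$ for all $i$. These are $o(L^d)$ linear conditions on $h$. Under them, \eqref{eq:lift} gives $\Delta H_kh=\sum_jF_jW_j^i(h)$ for every $i$. So $x^{-q_i}(W^i(h)-W^{i+1}(h))$ is one of the syzygies counted in Proposition \ref{prop:syz}. Asking that all these syzygies vanish imposes at most $s\varepsilon\eta L^d\le C_\tau\varepsilon L^d$ further conditions.

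Choose $\varepsilon$ with $C_\tau\varepsilon<\rho^d|P_k|$, and then $\eta$. For large $L$, some $h\neq0$ satisfies all the conditions. For this $h$ the polynomial $c_j=W_j^i(h)$ does not depend on $i$, so it is supported in $L$ times the set \eqref{eq:inter}. This gives \eqref{eq:relation} with $v=\Delta h$ and all degrees at most $C\tau L$, where $C$ does not depend on $\tau$. Since $\tau$ is arbitrary, the proposition follows.
\end{proof}

For each $\gamma\ne1$ choose $a\in\ZZ^d$ with $a_\gamma=\gamma a-a\ne0$, and put $\Theta=\prod_{\gamma\ne1}(x^{a_\gamma}-1)$. If $\pi\in R$ is irreducible and does not divide $\Theta$, the homomorphisms $R\to R/(\pi)$ given by $z\mapsto\gamma z$ are pairwise distinct.

\begin{Lemma}\label{lem:poles}
Let $\pi$ and $c_j$ have degree $o(L)$, with $\pi$ irreducible and not dividing $\Theta$. If $\pi$ divides $\sum_jc_jF_j$, then it divides every $c_j$.
\end{Lemma}
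\begin{proof}
Multiplying by monomials, we may assume that $\pi$ is a polynomial of total degree $D\ge1$, not divisible by any variable, and that the $c_j$ are polynomials of total degree at most $n$, with $D\le n=o(L)$. For $N\ge D$, the polynomials of total degree at most $N$ span in $R/(\pi)$ a space of dimension
$$\chi(N)=\binom{N+d}d-\binom{N-D+d}d,\qquad cDN^{d-1}\le\chi(N)\le CDN^{d-1}.$$
So the data consisting of $\pi$ and of the classes of the $c_j$ modulo $\pi$ vary in a family of dimension at most $CDn^{d-1}$, defined over $\QQ$.

Fix such data, with some $c_j$ nonzero modulo $\pi$. We claim that divisibility by $\pi$ imposes at least $cDL^{d-1}$ linear conditions on $\cV$. Consider
$$\lambda\colon R\to R/(\pi),\qquad z\mapsto\sum_{\gamma\in G}c_{\gamma j}\,\gamma z .$$
The number of conditions is at least the rank of $\lambda$ on $V(S_j)$. The map $\lambda$ is linear over the ring of invariants $R^G$, and it is nonzero by Dedekind's lemma on the independence of homomorphisms.

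Each $x_i$ is a root of the monic polynomial $\prod_\gamma(T-\gamma x_i)\in R^G[T]$, whose constant term is a unit. Hence the monomials $x^a$ with $0\le a_i<|G|$ generate $R$ over $R^G$, and $\lambda(x^a)\ne0$ for one of them. Moreover, a polynomial of total degree at most $N$ is a combination of these monomials with invariant coefficients of degree at most $CN$. So the invariants of degree at most $CN$ span a space of dimension at least $\chi(N)/|G|^d$ in the domain $R/(\pi)$. If $N$ is a small constant times $L$, their products with $x^a$ lie in $V(S_j)$. This proves the claim.

Since $d\ge2$, we have $n^{d-1}=o(L^{d-1})$. So the points of $\cV$ that admit such data lie in a proper subvariety defined over $\QQ$, which does not contain $F$.
\end{proof}

\begin{Lemma}\label{lem:quadric}
Let $q$ be a nonzero quadratic form in the variables $X_j$, $j\in J$, with coefficients in $R$ of degree at most $n=o(L)$. Then $q(F)\ne0$. The same holds for linear forms.
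\end{Lemma}
\begin{proof}
For given $n$, the assertion for all $q$ is a Zariski open condition on $F$, defined over $\QQ$. So one example in $\cV$ is enough. For $j$ in a set of representatives of $J/G$, substitute $X_{\gamma j}=\sum_i(\gamma y_i)T_{j,i}$. This substitution is invertible over the fraction field. It turns $q$ into a nonzero quadratic form $q'$ in $m$ variables, renamed $T_1,\dots,T_m$, with coefficients of degree at most $n+C$.

Put $T_s=(\Tr x_1)^{2^sN}$, with $N=2(n+C)+1$. These are invariants of degree $o(L)$, so they define a point of $\cV$. The numbers $2^s+2^{s'}$ with $s\le s'$ are distinct. Hence the nonzero terms of $q'(T)$ have distinct highest exponents of $x_1$, and $q'(T)\ne0$. For a linear form, multiply it by a variable.
\end{proof}

We are now in a position to prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that \eqref{eq:counter} is contradictory.

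\emph{Step 1. We have $H_k=\sum_{j:\,P_j=P_k}U_{kj}F_j$ for all $k$, where $\Theta^nU_{kj}\in R$ has degree $o(L)$ for some $n=o(L)$.} We use descending induction on $|P_k|$. Let $J'=\{j\mid|P_j|\le|P_k|\}$. By the inductive hypothesis,
$$\Phi'(H)-\Phi'(F)=\sum_{j\notin J'}(F_jF_{j^*}-H_jH_{j^*})$$
belongs to
$$E=R\cap\Theta^{-2n}\sum_{j,j'\notin J'}V([-n',n']^d)\,F_jF_{j'}$$
for some $n,n'=o(L)$. This space has dimension $o(L^d)$, and it is zero at the first step. It is defined over the field generated by the coefficients of the $F_j$ with $j\notin J'$, and $(F_j)_{j\in J'}$ is generic over that field.

Let $X$ be the closure of the image of $\Phi'$ modulo $E$. By generic smoothness, as in Terracini's Lemma, the differential at $F$ surjects onto the tangent space of $X$ at the image of $F$. Since $H$ has the same image, we get $\im d\Phi'_H\subset\im d\Phi'_F+E$. Proposition \ref{prop:contact} gives a relation \eqref{eq:relation}.

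Divide it by the greatest common divisor of $v$ and the $c_j$, normalized to have a nonzero constant term. The degrees remain $o(L)$, since the Newton polytope of a product is the sum of those of the factors. By Lemma \ref{lem:poles}, every irreducible factor of $v$ now divides $\Theta$. Its multiplicity is $o(L)$, and the step follows.

\emph{Step 2. The entries of $U$ are in $R$, and $U$ is unitary on the compact torus.} We set $U_{kj}=0$ for $P_j\neq P_k$. From $H_{k^*}=H_k^*$, $F_{j^*}=F_j^*$ and the linear case of Lemma \ref{lem:quadric}, we get $U_{k^*j^*}=U_{kj}^*$. The quadratic case, applied to $\Phi(H)=\Phi(F)$ after clearing denominators, gives the identity
$$\sum_k(UX)_k(UX)_{k^*}=\sum_jX_jX_{j^*}.$$
Comparing the symmetric matrices of the two sides, we obtain $\sum_kU_{kj}U_{kj'}^*=\delta_{jj'}$. So $U$ is unitary at all points of the compact torus where $\Theta\ne0$, and its entries are bounded there.

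After a monomial change of coordinates, an irreducible factor of $\Theta$ has the form $x_1-\zeta$ with $|\zeta|=1$. Its zeros on the compact torus are Zariski dense in its zero set. So it cannot divide the reduced denominator of a bounded entry. Hence $U_{kj}\in R$.

\emph{Step 3. The polynomials $u_{kj}=x^{-e_{kj}}U_{kj}$ are constant.} Suppose that this fails along a subsequence, for a fixed $k$. Let $D\ge1$ be the largest degree of the $u_{kj}$, so $D=o(L)$. Let it be attained by an exponent $e$ of $u_{kj_0}$. Passing to a further subsequence, we may assume that $j_0$ is fixed and that $e/D$ tends to a vector $e_0$. The tuples $(u_j)$ of degree at most $D$ in which $x^e$ occurs in $u_{j_0}$ form a family of dimension at most $m(2D+1)^d=o(DL^{d-1})$, defined over $\QQ$. We claim that for each of them the condition
\begin{equation}\label{eq:support}
\sum_{j:\,P_j=P_k}u_j\,x^{e_{kj}}\widetilde F_j\in V(S_k)
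\end{equation}
defines a subspace of codimension at least $cDL^{d-1}$ of tuples $\widetilde F\in\cV$. Then the generic point $F$ satisfies none of these conditions, which contradicts $H_k\in V(S_k)$.

The points at which rays of direction $e_0$ leave $P_k$ form a nonempty open subset of its boundary. Since $0\in P_k$, this subset is not covered by finitely many proper linear subspaces. So it contains a point $p$ with trivial stabilizer in $G$. Let $N$ be a compact neighbourhood of $p$ with $N\cap\gamma N=\emptyset$ for $\gamma\ne1$. For $h\in V(S_k\cap LN)$, let $\widetilde F$ have components $\widetilde F_{\gamma j_0}=\gamma(x^{-e_{kj_0}}h)$, and zero elsewhere.

In \eqref{eq:support}, the term $u_{j_0}h$ has support disjoint from those of the other terms. So the condition forces $u_{j_0}h\in V(S_k)$. By additivity of Newton polytopes, $a+e\in S_k$ for every exponent $a$ of $h$. Thus $h$ vanishes at the last point in $S_k$ of each progression $a+\ZZ e$.

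Take a small ball $Q$ with closure in $P_k$, centred on a ray of direction $e_0$ that leaves $P_k$ at $p$. A progression has at most $CL/D$ points in $LQ$, so at least $cDL^{d-1}$ progressions meet $LQ$. If $Q$ is small and $L$ is large, their last points in $S_k$ all lie in $LN$. This proves the claim.

Evaluating $U$ at $x=(1,\dots,1)$, we see that $(u_{kj})$ is unitary and $u_{k^*j^*}=\overline{u_{kj}}$. So \eqref{eq:trivial} holds, contrary to \eqref{eq:counter}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
If $m=2^d$, then $m\ge4$ and the $P_j$ are not all equal. So $\Omega>1$ in all cases, and Theorem \ref{thm:main} applies. The matrix $(u_{kj})$ is block diagonal. Its blocks have size one, except that a pair $\{j,j^*\}$ with $P_j=-P_j$ gives a block $\left(\begin{smallmatrix}a&b\\ \bar b&\bar a\end{smallmatrix}\right)$. Orthogonality of its rows gives $ab=0$.
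\end{proof}

\section{Failure of the criterion}\label{sec:sharp}

The tuples related to a given $f$ by \eqref{eq:trivial} depend on at most $m^2$ real parameters. So $f$ is not identifiable if its fibre has larger dimension.

\begin{Remark}\label{rem:cubes}
Take $r=2^{d-1}$ real objects on a cube with $n^d$ lattice points, and $G=\{\pm1\}$. Then $m=2^d$ and $\Omega=1$. There are $2^{d-1}n^d$ unknowns and $((2n-1)^d+1)/2$ data, and the difference tends to infinity with $n$. Hence the strict inequality in Theorem \ref{thm:main} cannot be relaxed.
\end{Remark}

For $m>2^d$ a different obstruction appears: the count may be favorable for the supports and unfavorable for slightly smaller sets.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix a $G$-invariant Euclidean structure on $\RR^d$. Choose unit vectors $v_1,\dots,v_r$ such that the $m$ vectors $\gamma v_i$, which we denote by $v_j$, $j\in J$, are distinct. Note that $v_{j^*}=-v_j$. For $0<\tau\le1$, let $P_j$ be the ellipsoid with semiaxis $1$ along $v_j$ and all other semiaxes equal to $\tau$.

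The ratio $\Omega$ is continuous in $\tau$, and equals $2^d/m<1$ for $\tau=1$. For $\tau\to0$, the $m/2$ distinct sets $P_j-P_j=2P_j$ have volume of order $\tau^{d-1}$ and overlaps of volume $O(\tau^d)$, so $\Omega\to2^{d-1}$. Let $\tau_0\in(0,1)$ be the smallest value with $\Omega=1$.

Take $\tau=\tau_0$. For each $i$ let $\varphi_i\ge0$ be a nonzero smooth even function on the sphere, supported very near $\pm v_i$, and transport it by $G$ to obtain $\varphi_j$. For small $\varepsilon>0$, subtracting $\varepsilon\varphi_j$ from the support function of $P_j$ gives the support function of a centrally symmetric open convex set $Q_j\subset P_j$. Let $I_j>0$ be the integral of $\varphi_j$ against the surface area measure of $P_j$. The formula for the first variation of the volume \cite{Sch} gives
$$|Q_j|=|P_j|-\varepsilon I_j+O(\varepsilon^2),\qquad|Q_j+P_j|=|2P_j|-2^{d-1}\varepsilon I_j+O(\varepsilon^2).$$
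The set $Q_j+P_j$ differs from $2P_j$ only near $\pm2v_j$, and these points are outside $2\overline{P_k}$ for $k\notin\{j,j^*\}$. Using $\Omega=1$, we get
$$\sum_j|Q_j|-\Big|\bigcup_j(Q_j+P_j)\Big|=(2^{d-2}-1)\,\varepsilon\sum_jI_j+O(\varepsilon^2).$$
Since $d\ge3$, we can fix $\varepsilon$ so that the left side is positive. It remains positive, with value $\delta$ say, for some $\tau$ slightly smaller than $\tau_0$. For this $\tau$ we have $\Omega>1$.

At any $f$, restrict the differential of $\cI$ to the real tuples supported in the sets $LQ_i$. Up to $o(L^d)$, the source has dimension $L^d\sum_j|Q_j|/|G|$. The image consists of real $G$-invariant polynomials supported at bounded distance from $L\bigcup_j(Q_j+P_j)$. So the kernel has dimension at least $(\delta/|G|-o(1))L^d$. Near a generic $f$ the rank of the differential is constant, and the constant rank theorem gives the required manifold.
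\end{proof}

\end{document}
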